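\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Degrees squared in hypergraphs: when cascades are best}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1978 Ahlswede and Katona found the largest sum of degrees squared of a graph with $t$ vertices and $m$ edges. We solve this problem exactly for $r$-uniform hypergraphs, for every $r$, all sufficiently large $t$ and every $m$. The maximum is always attained by one of $2^{r-1}$ explicit constructions, and each of them is needed.
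\end{abstract}
\maketitle

\section{Introduction}

The Lagrangian of an $r$-uniform hypergraph (an \emph{$r$-graph}) is the maximum of $\sum_e\prod_{v\in e}w(v)$ over probability vectors $w$. It originates in the work of Motzkin and Straus~\cite{MS}, and has been a basic tool for Tur\'an problems since that of Frankl and R\"odl~\cite{FR}. Frankl and F\"uredi~\cite{FF} conjectured that, for a given number of edges, an initial segment of colex has the largest Lagrangian. Gruslys, Letzter and Morrison~\cite{GLM1,GLM2} disproved this for $r\ge4$, and proved it for $r=3$ when there are many edges.

Both results come from a link with an older problem. Let $P_2(H):=\sum_v d(v)^2$ be the \emph{sum of degrees squared} of $H$, and let
\[
P_2(r,m,t):=\max\{P_2(H): H\subseteq[t]^{(r)},\ |H|=m\}.
\]
Suppose that $t$ is large, $a<\binom{t-2}{r-2}$, and $G$ has the largest Lagrangian among $r$-graphs with $\binom tr-a$ edges. By \cite[Corollary 4.2]{GLM2}, $G$ has $t$ vertices and its complement has sum of degrees squared $(1+O(at^{2-r}))P_2(r,a,t)$; the value is exactly $P_2(r,a,t)$ if $a=o(t^{(r-2)/3})$. The authors of \cite{GLM2} regarded the evaluation of $P_2(r,m,t)$ for $r\ge3$ as out of reach. Here we evaluate it for every $r$ and $m$, provided that $t$ is large.

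The extremal hypergraphs are defined recursively. Every $1$-graph is a \emph{cascade}. For $r\ge2$, an $r$-graph on $t$ vertices is a cascade if it or its complement is isomorphic to
\begin{equation}\label{eq:cascade}
[s]^{(r)}\cup\{A\cup\{s+1\}:A\in L\},
\end{equation}
where $s<t$ and $L\subsetneq[s]^{(r-1)}$ is a cascade. The size of \eqref{eq:cascade} determines $s$ and $|L|$. So a cascade with $m$ edges is specified by $r-1$ decisions on whether to take a complement, and there are at most $2^{r-1}$ of them. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $r\ge2$ and let $t$ be sufficiently large. For every $0\le m\le\binom tr$, some cascade $H\subseteq[t]^{(r)}$ with $m$ edges satisfies $P_2(H)=P_2(r,m,t)$.
\end{thm}

This gives a formula. Write $m=\binom sr+m'$ with $0\le m'<\binom s{r-1}$, and put
\[
K_r(m):=s\binom{s-1}{r-1}^2+2(r-1)\binom{s-1}{r-1}m'+m'^2+P_2(r-1,m',s).
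\]
Then $P_2(1,m,t)=m$ and, for $r\ge2$ and large $t$,
\[
P_2(r,m,t)=\max\Big\{K_r(m),\ K_r\Big(\tbinom tr-m\Big)+r\tbinom{t-1}{r-1}\Big(2m-\tbinom tr\Big)\Big\}.
\]
The list of constructions cannot be shortened.

\begin{cor}\label{cor:all}
For each of the $2^{r-1}$ sequences of decisions, the corresponding cascade is the only optimal cascade for $(2^{1-r}+o(1))\binom tr$ values of $m$.
\end{cor}

\subsection{Earlier work}
For $r=2$ the two cascades are the colex and lex graphs, and Theorem~\ref{thm:main} is due to Ahlswede and Katona~\cite{AK}, for all $t$. It was rediscovered by Olpp~\cite{Olpp}, and all the optimal graphs are described in \cite{AFNW}. For $r=3$, an example with $7$ vertices and $11$ edges in \cite{GLM2} shows that lex and colex do not suffice; that example is a cascade. For general $r$, Bey~\cite{Bey} proved an upper bound extending an inequality of de Caen~\cite{dC}. The value of $P_2(r,m,t)$ for $m\le t-r+1$ follows from \cite[Proposition 1.5]{GLM2}, and Huang, Katona and Yue showed that lex is optimal in certain ranges (see \cite[Section 1.3]{Zeng}). We know of no exact result covering all $m$ for any $r\ge3$.

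A different extension of the graph problem, in which one squares the degrees of $(r-1)$-sets, is the Kleitman--West problem. Zeng~\cite{Zeng} recently solved it asymptotically.

Section~\ref{sec:prelims} contains notation and two estimates. In Section~\ref{sec:dense} we find the limiting degree distribution of a dense maximiser, through an inequality for sums of independent random variables. In Section~\ref{sec:sparse} we solve the problem exactly for sparse hypergraphs. Section~\ref{sec:proof} shows that a maximiser is a sparse perturbation of a union of stars, or of its complement, which completes the proof.

\section{Preliminaries}\label{sec:prelims}

\subsection{Essential definitions}
We identify an $r$-graph with its edge set, and treat $r$ as a constant in asymptotic notation. For any $r$-set $e$ put $d_H(e):=\sum_{v\in e}d_H(v)$. If $H'$ is obtained from $H$ by adding a family $A$ and deleting a family $B$, then
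\begin{equation}\label{eq:swap}
P_2(H')=P_2(H)+2\sum_{e\in A}d_H(e)-2\sum_{e\in B}d_H(e)+\sum_v\big(d_A(v)-d_B(v)\big)^2 .
\end{equation}
A subgraph $H$ of an $r$-graph, called the \emph{host}, is a \emph{maximiser} if no subgraph of the host of the same size has larger $P_2$. In that case \eqref{eq:swap} gives
\begin{equation}\label{eq:thr}
d_H(e)\ge d_H(e')\quad\text{for every $e\in H$ and every $e'\notin H$ in the host.}
\end{equation}

We use \emph{complete} hosts and \emph{product} hosts. The product host $J\times[s]^{(r-1)}$, where $J$ is disjoint from $[s]$, consists of the sets $\{u\}\cup A$ with $u\in J$ and $A\in[s]^{(r-1)}$. The \emph{fibres} of a subgraph are the links of the vertices of $J$. A subgraph is \emph{filled} if at most one fibre is neither empty nor complete. In either kind of host, the complement of a maximiser is a maximiser. Put
\[
f_s(m):=m^2+P_2(r-1,m,s).
\]
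This is the largest value of $P_2$ for $m$ edges in a single fibre, or for $m$ edges in $[s+1]^{(r)}$ with a common vertex.

An $r$-graph is \emph{star-like with $j$ stars} if it contains all $r$-sets meeting some set of $j$ vertices, and its remaining edges have a common vertex.

\subsection{Two useful estimates}
For a $k$-graph $L$ on $n$ vertices, let $U(L):=P_2(L)-k^2|L|^2/n$. This is the sum of the squared deviations of the degrees from their mean. The first estimate is Bey's bound~\cite{Bey}.

\begin{lem}\label{lem:bey}
$U(L)\le\binom{n-2}{k-1}|L|\big(1-|L|/\binom nk\big)$.
\end{lem}
\begin{proof}
The incidence matrix $B$ of vertices and $k$-sets is such that $BB^T$ acts as $\binom{n-2}{k-1}I$ on vectors with sum zero. Apply $B$ to the centred indicator vector of $L$.
\end{proof}

The second estimate will show that two competing configurations never beat a star-like one.

\begin{lem}\label{lem:transfer}
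Fix $k\ge1$ and let $n$ be large. Let $L$ be a $k$-graph with $n$ vertices and $y$ edges, and put $N=\binom nk$. Suppose that $j\le s/2$, $h\ge1$ and either
\[
(s,h,\sigma)=(n+1,\,j,\,0)\qquad\text{or}\qquad(s,h,\sigma)=\big(n+2,\,j-1,\,\tbinom n{k-1}\big).
\]
If $m:=jN+y+\sigma\le\binom s{k+1}$, then
\begin{equation}\label{eq:transfer}
P_2(k+1,m,s)\ge j(N+\sigma)^2+(y+\sigma)^2-h\sigma^2+\frac{(km-\sigma)^2}{n}+U(L).
\end{equation}
\end{lem}
\begin{proof}
Let $\ell_i=\sum_{a\le i}\binom{s-a}k$ be the number of sets in $[s]^{(k+1)}$ meeting $[i]$. Then $\ell_j\le jN+\sigma\le m$, and $\ell_j=jN+\sigma$ if $h=1$. Let $F$ have $m$ edges, including all sets meeting $[j]$ and as many further sets containing $j+1$ as possible.

The first $j$ vertices have degree $N+\sigma$. Write $d_F(j+1)=y+\sigma+a$, and put $\bar d=(km-\sigma)/n$ and $d=\bar d-\sigma$. The other $n':=n-h$ vertices have total degree $n\bar d-h\sigma-a$. Let $U'$ be the sum of the squared deviations of their degrees from their mean. Their squared degrees add up to at least $U'+2\bar d(n\bar d-h\sigma-a)-n'\bar d^{\,2}$. Hence $P_2(F)$ exceeds the right side of \eqref{eq:transfer} by at least
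\begin{equation}\label{eq:excess}
2ya+a^2-2da+hd^2+U'-U(L).
\end{equation}

Suppose that $m\ge\ell_{j+1}$. Then $a=N-y$, so $2ya+a^2\ge Na$, and $U(L)=o(Na)$ by Lemma~\ref{lem:bey}. If $h\ge2$ then $hd^2-2da\ge-a^2/h\ge-Na/2$. If $h=1$ then $d=o(N)$. So \eqref{eq:excess} is nonnegative.

Suppose that $m<\ell_{j+1}$. The edges avoiding $[j]$ are then given by a $k$-graph $L'$ on $n'$ vertices, which we are free to choose, and $U'=U(L')$. It has $y+\gamma$ edges, where $\gamma\ge0$, and $\gamma=0$ if $h=1$. Also
\[
a=N-\tbinom{n-h}k+\gamma=\gamma+\Omega(hN/n).
\]
Restricting $L$ to $n'$ random vertices and then adding edges, we find an $L'$ with $P_2(L')\ge(1-2kh/n)P_2(L)$. As $P_2(L)=O(yN/n)$, this gives
\[
U(L)-U(L')=O\Big(\frac{hyN}{n^2}+\frac{y\gamma+\gamma^2}{n}\Big)=O\Big(\frac{ya+\gamma^2}{n}\Big).
\]
Since $a^2-2da+hd^2\ge(1-1/h)a^2\ge\gamma^2/2$, the expression \eqref{eq:excess} is again nonnegative.
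\end{proof}

\section{Dealing with positive density}\label{sec:dense}

Throughout this section $r\ge3$. Let $V_0:=(2^{1/r}-1)/4$. Let $X_0$ equal $-2V_0$ with probability $2^{-1/r}$, and $1/2$ otherwise; it has mean $0$ and variance $V_0$. For a random variable $X$ with values in $[-\frac12,\frac12]$, let $S$ be the sum of independent copies $X_1,\dots,X_r$, and put
\[
G(X):=\frac1r\min_z\E|S-z|-\E X^2 .
\]
Note that $G(\pm X_0)=V_0$.

\begin{thm}\label{thm:ineq}
$G(X)\le V_0$, with equality only if $X$ is distributed as $X_0$ or $-X_0$.
\end{thm}

We use a fourth-moment argument to show that a maximiser is strongly skewed, and then compare it with $X_0$ by exponential tilting.

\begin{proof}
By compactness we may assume that $X$ maximises $G$. Let $S'=S-X_1$. Mixing the law of $X$ with a small amount of a law $\pi$ changes $\frac1r\E|S-z|-\E X^2$ at the rate
\[
\int\big(\E|S'+y-z|-y^2\big)\,d\pi(y)-\big(\E|S-z|-\E X^2\big).
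\]
For each $\pi$, this rate is nonpositive for some median $z$ of $S$. It is affine in $\pi$ and convex on the interval of medians, so by the minimax theorem one median $z$ works for all $\pi$. Put $R=z-S'$ and $T=S-z=X_1-R$. Then, with $K=\E|T|-\E X^2$,
\begin{equation}\label{eq:tangent}
h(y):=\E|R-y|\le K+y^2,\qquad\text{with equality on the support of $X$.}
\end{equation}
This holds for all real $y$, as $h$ is $1$-Lipschitz.

Since $h$ is convex, it is differentiable at each support point $x$, with $h'(x)=2x$. Thus $\P(R=x)=0$ and $\P(R<x)=\frac12+x$. It follows that $\P(T=0)=0$, $\P(T>0)=\frac12$ and $\E X=0$. Comparing the values of $h$ at two support points $y<x$ also gives
\begin{equation}\label{eq:mid}
\P(y<R<x)=x-y,\qquad \E[R\mid y<R<x]=\tfrac12(x+y).
\end{equation}
Write $V=\E X^2$, $W=rV$ and $\kappa=\E X^3/V$. By symmetry we may assume that $\kappa\ge0$. Conditioning on $X_1$, we get
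\[
\E|T|=\E[S\sgn T]=2W,\qquad \E[S|T|]=W\kappa .
\]
Hence $K=2W-V$ and $V=G(X)\ge V_0$. In particular $W\ge\frac14\log2>0.1732$.

\begin{claim}\label{cl:skew}
$W<\frac14$ and $\kappa^2\ge(2+W)D$, where $D:=6W-2V-1$.
\end{claim}
\begin{proof}
Let $\psi(y)=K+y^2-h(y)$. As $h$ lies above its tangents, $\int_y^x\psi\le(x-y)^3/12$ for support points $y<x$. So, with $X'$ an independent copy of $X$,
\[
\E\Big[X\int_0^X\psi\Big]=\frac12\E\Big[(X-X')\int_{X'}^X\psi\Big]\le\frac{\E(X-X')^4}{24}=\frac{\E X^4+3V^2}{12}.
\]
Up to a constant, $\E[T|T|\mid X_1=x]$ equals $2\int_0^xh$. Therefore
\[
\E[ST|T|]\ge4W^2-\tfrac52VW+\tfrac r2\E X^4 .
\]
Now let $Z=|T|-S^2$. We have $\Var|T|=W+z^2-4W^2$ and $\Var S^2=r\E X^4+2W^2-3VW$, while $\Cov(S^2,|T|)=\E[ST|T|]+zW\kappa-2W^2$. Hence
\[
\Var Z\le z^2-WD-2Wz\kappa .
\]
Moreover $\Cov(Z,S)=0$ and $\Cov(Z,\sgn T)=-(1+2W)z-W\kappa$. The variance of $\sgn T-2S$ is $1-4W$, and this is positive because $S$ takes more than two values. Applying Cauchy--Schwarz to $Z$ and $\sgn T-2S$, and rearranging,
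\[
(1-4W)D\le-4(2+W)z^2-4(1-W)z\kappa-W\kappa^2\le\frac{(1-4W)\kappa^2}{2+W}.\qedhere
\]
\end{proof}

With $x=1/r$ and $\ell=\log2$, we have $(6r-2)V_0\ge\frac12(3-x)(\ell+\ell^2x/2+\ell^3x^2/6)$. This function is concave on $[0,\frac13]$ and exceeds $1.039$ at both ends. Put $\lambda=\sqrt{V_0/V}\le1$. Then $\lambda^2D=(6r-2)V_0-\lambda^2>0.039$, so
\begin{equation}\label{eq:kappa}
D>0.039\qquad\text{and}\qquad\kappa\ge\lambda\kappa>0.29 .
\end{equation}

Let $a$ and $-b$ be the largest and smallest support points, and put $\eps=\frac12-a$. From $\E[(a-X)(X+V/a)^2]\ge0$ we get $\kappa\le a-V/a$, with equality only if $X\in\{a,-V/a\}$. Define
\[
\delta:=\tfrac12-2V-\kappa\ge0,\qquad \xi:=z-\big(\tfrac14+V-2W\big).
\]
Both vanish for $X_0$. Also $\xi\ge0$, because $\frac12-z\le h(\frac12)\le K+\frac14$.

\begin{claim}\label{cl:z}
$b\le a$ and $\xi\le\delta\min\big\{\frac16,\frac{W}{2W+2a}\big\}$.
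\end{claim}
\begin{proof}
Let $Y$ be distributed as $-T$ conditioned on $T<0$. Then $\E Y=2W+z=\frac14+V+\xi$. Computing $\E[S(|T|-T)]$ in two ways gives $z\E Y-\E Y^2=W(\kappa-1)$. So
\[
\Var Y=W(1-\kappa-2\E Y)=W(\delta-2\xi).
\]
By \eqref{eq:tangent}, $\E(R-a)_+=(\xi+\eps^2)/2$. If $\eps=0$ then $R<a$ almost surely, and $\xi=0$. Otherwise, the event $\{R>a\}$ is independent of $X_1$ and has conditional probability $2\eps$ given $T<0$. On this event $Y=R-X_1$ has variance at least $V$, and its mean exceeds $\E Y$ by $a/2-V+a\xi/\eps$. Consequently
\[
\Var Y\ge\frac\eps a\Big(\frac a2-V+\frac{a\xi}\eps\Big)^2+2\eps V=\frac\eps a\Big(\frac a2+V\Big)^2+(a-2V)\xi+\frac{a\xi^2}\eps .
\]
In both cases we obtain (using AM--GM for the first inequality)
\begin{equation}\label{eq:var}
W(\delta-2\xi)\ge2a\xi,\qquad W(\delta-2\xi)\ge\eps(a/4+V)+(a-2V)\xi .
\end{equation}
The first of these says that $\xi\le W\delta/(2W+2a)$.

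The same argument for $-X$ shows that $T$ conditioned on $T>0$ has variance $W(\delta^*-2\xi^*)\ge2b\xi^*$, where $\delta^*=\delta+2\kappa$ and $\xi^*=\xi-2z\ge0$. If $b>a$, adding the two bounds gives
\[
2W(1-4W)\ge2a\big(4W-2V-\tfrac12\big)\ge2(0.29+2V)\big(0.1926-\tfrac23V\big)>0.111 .
\]
Here we used \eqref{eq:kappa}, $a\ge\kappa+2V$ and $V<\frac1{12}$. But $W>0.1732$ makes the left side less than $0.107$. So $b\le a$.

It remains to show that $\xi\le\delta/6$. Claim~\ref{cl:skew} gives $6W\le1+2V+\kappa^2/2$. Suppose first that $a\ge0.37$. Using $V\le a(a-\kappa)$ and $0.29<\kappa<a$, we get $6W\le1.0421-0.58a+2a^2\le3a$. So $a\ge2W$, and the bound already proved suffices.

Now suppose that $0.29<a<0.37$. By the second part of \eqref{eq:var}, it is enough to prove that $\delta(4W-a+2V)\le\frac32\eps a+6\eps V$. Put $A=\frac23-a+\frac13a^2>0.342$. The left side is at most
\[
(0.21-2V)\big(A+\tfrac{10}3V\big)\le0.21A+0.016V .
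\]
Finally $0.21A\le\frac32a(\frac12-a)$ holds at $a=0.29$ and at $a=0.37$, and so by convexity in between.
\end{proof}

For $\theta>0$ put $\varphi_{z,g}(\theta)=ge^{-z\theta}/(2\sinh(g\theta/2))$. For a nonconstant bounded $Y$ with mean zero and $0<u<1$, let $\Theta_Y(u)$ be the positive solution $\theta$ of $\E e^{-\theta Y}=u^{-1/r}$. Define
\[
I(Y,z,g):=\int_0^1\varphi_{z,g}(\Theta_Y(u))\,du,\qquad z_0:=\tfrac14+V_0-2rV_0,\qquad g_0:=\tfrac12+2V_0 .
\]

\begin{claim}\label{cl:tilt}
$I(X,z,g)\le\frac12$ whenever $g\ge a+V/a$, and $I(X_0,z_0,g_0)=\frac12$.
\end{claim}
\begin{proof}
Every gap $(y,x)$ in the support has length at most $a+V/a$. This follows from $b\le a$ and $a^2\ge V$, since $x|y|\le V$ if $y<0<x$. So any two support points are joined by an increasing chain of support points with steps at most $g$.

Fix $\theta>0$ and let $Q(x)=\E[e^{\theta R};R<x]$. For a step $y<x$ of such a chain, \eqref{eq:mid} and Jensen's inequality give
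\[
Q(x)-Q(y)\ge(x-y)e^{\theta(x+y)/2}\ge\varphi_{0,g}(\theta)\big(e^{\theta x}-e^{\theta y}\big).
\]
By summation, the outer inequality holds for all support points $y<x$. Put $M(\theta)=\E e^{-\theta X}$ and $p(\theta)=\E[e^{-\theta S};T>0]/M(\theta)^r$. Differentiating and symmetrising,
\[
-p'(\theta)=\frac{re^{-z\theta}}{2M^{r+1}}\E\big[(X-X')e^{-\theta(X+X')}(Q(X)-Q(X'))\big]\ge\varphi_{z,g}(\theta)\frac{rM'}{M^{r+1}} .
\]
Integrate over $\theta>0$, substitute $u=M^{-r}$, and use $p(0)=\frac12$ and $p\ge0$. This proves the inequality.

For $X_0$ and $z_0$, the only value of $R$ between the two support points is their midpoint, and it has probability $g_0$. Also $p(\theta)\to0$. So equality holds throughout.
\end{proof}

We now rescale to variance $V_0$. Let $\kappa_0=\frac12-2V_0$ and $\delta'=\kappa_0-\lambda\kappa$, so that $\lambda\delta\le\delta'\le0.21-2V_0$. Put
\[
c:=-\frac{2z_0}{g_0}=2r(1-2^{-1/r})-1,\qquad\gamma:=\min\Big\{c,\frac\eps{0.21}\Big\},\qquad\rho:=\frac16-\frac3{16}(c-\gamma)^2 .
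\]
The number $c$ increases with $r$, and $0<c<0.3863$.

\begin{claim}\label{cl:scale}
$\lambda z\le z_0+\rho\delta'$ and $\lambda(a+V/a)\le g_0-\gamma\delta'$.
\end{claim}
\begin{proof}
Let $a'=\lambda a>0.29$. The second assertion follows from
\[
g_0-\lambda(a+V/a)=\big(\tfrac12-a'\big)\big(1-2V_0/a'\big)\ge\eps\delta'/0.21 .
\]
For the first, note that $\lambda z\le z_0+\lambda\xi$. By Claim~\ref{cl:z} we are done if $\gamma=c$, and otherwise it suffices to show that
\[
\frac W{2W+1-2x}\le\frac16-\frac3{16}\Big(c-\frac x{0.21}\Big)^2\qquad\text{for }0\le x\le0.21c .
\]
By convexity we need only check the endpoints. Claim~\ref{cl:skew} and $\kappa\le\frac12$ give $W\le1.1151/(6-2/r)<0.2091$. So $2W<\frac12-0.21c$, which settles $x=0.21c$. At $x=0$ the inequality reads $W\le(8-9c^2)/(32+18c^2)$, and the following table verifies it.
\[
\begin{array}{c|ccc}
 & r=3 & 4\le r\le10 & r\ge11\\\hline
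c< & 0.24 & 0.34 & 0.3863\\
W< & 0.2091 & 0.2028 & 0.1917\\
(8-9c^2)/(32+18c^2)> & 0.2264 & 0.2042 & 0.1919
\end{array}\qedhere
\]
\end{proof}

For real $k$, let $Y_k$ have mean zero and take the two values $(k\pm G_k)/2$, where $G_k=\sqrt{k^2+4V_0}$. Its variance is $V_0$, its third moment is $kV_0$, and $Y_{\kappa_0}=X_0$. We have
\[
\E e^{-\theta Y_k}=e^{-\theta k/2}\Big(\cosh\frac{\theta G_k}2+\frac k{G_k}\sinh\frac{\theta G_k}2\Big).
\]
Write $\LL(y)=\coth y-1/y$. Implicit differentiation shows that $\Theta=\Theta_{Y_k}(u)$ satisfies
\begin{equation}\label{eq:ode}
\frac{\partial\Theta}{\partial k}=\frac\Theta{G_k}\LL\Big(\frac{\Theta G_k}2\Big).
\end{equation}
The function $\LL(y)/y=\sum_{n\ge1}2/(y^2+n^2\pi^2)$ is decreasing for $y>0$. We also need the Wilker-type inequality $\LL^2+3\LL/y>1$, which follows from
\[
y^2\sinh^2y\,\big(\LL^2+3\LL/y-1\big)=\sum_{n\ge3}\Big(\frac n2-1\Big)\frac{(2y)^{2n}}{(2n)!}.
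\]
It implies that $\LL(y)\coth y>\frac13+\frac23\LL(y)^2$.

For $0\le\tau\le\delta'$, put $k_\tau=\kappa_0-\tau$, $g_\tau=g_0-\gamma\tau$ and $z_\tau=z_0+\rho\tau$. We have $G_{k_\tau}\le g_\tau$ at $\tau=0$. The same holds at $\tau=\delta'$, by Claim~\ref{cl:scale} and $0<\kappa\le a-V/a$, and hence it holds throughout by convexity. Also $-2z_\tau/g_\tau\le c$, because $2\rho>c^2\ge c\gamma$. In particular $\varphi_{z_\tau,g_\tau}$ is decreasing.

Fix $u$, and let $\Theta=\Theta_{Y_{k_\tau}}(u)$ and $y=g_\tau\Theta/2$. By \eqref{eq:ode},
\begin{align*}
\frac1\Theta\frac d{d\tau}\log\varphi_{z_\tau,g_\tau}(\Theta)
&=\frac{\LL(\Theta G_{k_\tau}/2)}{G_{k_\tau}}\Big(\frac{g_\tau}2\coth y+z_\tau\Big)+\frac\gamma2\LL(y)-\rho\\
&\ge\tfrac12\LL(y)(\coth y-c+\gamma)-\rho\\
&>\tfrac16+\tfrac13\LL(y)^2-\tfrac12(c-\gamma)\LL(y)-\rho\ \ge\ 0 .
\end{align*}
So $I(Y_{k_\tau},z_\tau,g_\tau)$ is strictly increasing in $\tau$.

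Finally, $\lambda X$ and $Y_{\lambda\kappa}$ have the same first three moments. The cubic tangent to $x\mapsto e^{-\theta x}$ at both values of $Y_{\lambda\kappa}$ lies below that function. Hence $\E e^{-\theta\lambda X}\ge\E e^{-\theta Y_{\lambda\kappa}}$, and so $\Theta_{\lambda X}\le\Theta_{Y_{\lambda\kappa}}$. By Claims~\ref{cl:tilt} and~\ref{cl:scale},
\[
\frac\lambda2\ge\lambda I(X,z,g_{\delta'}/\lambda)=I(\lambda X,\lambda z,g_{\delta'})\ge I(Y_{\lambda\kappa},z_{\delta'},g_{\delta'})\ge I(X_0,z_0,g_0)=\frac12 .
\]
Thus $\lambda=1$ and $\delta'=0$. Then $\kappa=\frac12-2V_0$, which forces $a=\frac12$ and $X\in\{\frac12,-2V_0\}$.
\end{proof}

Write $\Delta=\binom{t-1}{r-1}$. Say that a sequence of $r$-graphs on $t\to\infty$ vertices has \emph{profile $\theta$} if their density tends to $1-\theta^r$, while $(1-\theta+o(1))t$ vertices have degree $(1-o(1))\Delta$ and $(\theta+o(1))t$ vertices have degree $(1-\theta^{r-1}+o(1))\Delta$. Any sequence with density tending to $0$ has profile $1$, and we use this notion for $r=2$ as well.

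\begin{cor}\label{cor:profile}
Let $r\ge3$. Every sequence of maximisers in $[t]^{(r)}$ with density tending to $\mu\le\frac12$ has a subsequence with profile $(1-\mu)^{1/r}$, after possibly taking complements if $\mu=\frac12$.
\end{cor}
\begin{proof}
Assume that $\mu>0$ and let $\nu=1-\mu$. The complements are maximisers, so comparison with a clique shows that they have $P_2\ge(\nu^{2-1/r}-o(1))t\Delta^2$. Add isolated vertices to them until there are about $(2\nu)^{1/r}t$ vertices. The density now tends to $\frac12$. Let $X+\frac12$ be the degree of a random vertex divided by the new value of $\Delta$. Then $\E X=o(1)$ and $\E X^2\ge V_0-o(1)$.

Choose $r$ vertices independently, and let $\chi$ indicate that they form an edge. For bounded $z$,
\[
2\E X^2=\tfrac2r\E\big[(\chi-\tfrac12)(S-z)\big]+o(1)\le\tfrac1r\E|S-z|+o(1).
\]
So $G(X)\ge V_0-o(1)$. By Theorem~\ref{thm:ineq}, every limit law of $X$ is that of $-X_0$ or $X_0$. The first gives the required profile. The second leaves no room for a positive proportion of isolated vertices, so it arises only if $\mu=\frac12$, and then the complements have the required profile.
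\end{proof}

\section{Understanding the structure when $m$ is small}\label{sec:sparse}

The following three lemmas are proved together, by induction on $r\ge2$. Lemma~\ref{lem:sparse} uses all three for smaller uniformities. Each of the other two uses only the preceding ones, for the same $r$. We prove Lemma~\ref{lem:star} in the next section.

\begin{lem}\label{lem:sparse}
Let $\eta>0$ and let $s$ be large. Let $H$ lie in $[s+1]^{(r)}$, or in $J\times[s]^{(r-1)}$ with $(r-1)|J|\le(1-\eta)s$. If $m=|H|\le(1-\eta)\binom s{r-1}$, then $P_2(H)\le f_s(m)$.
\end{lem}

\begin{lem}\label{lem:fill}
Let $\eta>0$, let $s$ be large and let $(r-1)|J|\le(1-\eta)s$. Then $J\times[s]^{(r-1)}$ has a filled maximiser of every size.
\end{lem}

\begin{lem}\label{lem:star}
Suppose that a sequence of maximisers in $[t]^{(r)}$ has profile $\theta\ge2^{-1/r}$. For large $t$ there is a star-like maximiser of the same size, with at most $t/3$ stars.
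\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
We always have $P_2(H)=\sum_{e,e'\in H}|e\cap e'|\le(r-1)m^2+m$, and this equals $f_s(m)$ if $m\le s-r+2$. This covers $r=2$, and also bounded $m$.

Let $r\ge3$, and suppose that there is a sequence of counterexamples with $s\to\infty$, for some $\eta$. Choose it to satisfy the earliest possible condition in the list $m=o(s)$, $O(s)$, $o(s^2)$, $O(s^2),\dots$, and subject to this to have complete hosts if possible. In each host take $m$ least and $H$ a maximiser. After passing to a subsequence, there is $1\le q\le r-1$ with
\[
m/s^{q-1}\to\infty\qquad\text{and}\qquad m\big/\tbinom sq\to M<\infty .
\]
Put $p=r-q$. If $M\ge1$ then $p\ge2$ and, by our choice, the lemma holds for $r$-graphs with $o(s^q)$ edges.

\begin{claim}\label{cl:common}
No vertex lies in every edge of $H$.
\end{claim}
\begin{proof}
This is clear unless the host is a product and the vertex lies in $[s]$. Its link then lies in $J\times[s-1]^{(r-2)}$. By Lemma~\ref{lem:fill} we may replace the link by a filled one, with $j$ complete fibres and a last fibre $L$. If $j=0$ then $P_2(H)\le f_s(m)$. Otherwise $P_2(H)-m^2$ is at most the right side of \eqref{eq:transfer} with $k=r-2$, $n=s-1$ and $\sigma=0$. So again $P_2(H)\le f_s(m)$, a contradiction.
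\end{proof}

\begin{claim}\label{cl:types}
We have $M\ge1$; write $M=j+\phi$ with $j$ an integer and $0\le\phi<1$. Along a subsequence, there is a vertex set $C$ of bounded size with the following properties.
\begin{enumerate}
\item[(i)] $C$ is the union of some $p$-sets, called \emph{types}, any two of which share $p-1$ vertices. There are $j$ \emph{full} types, of weight $1/M$, and one further type, of weight $\phi/M$, if $\phi>0$.
\item[(ii)] A type of weight $w$ is the trace on $C$ of $(w+o(1))m$ edges. So $d(v)=(y_v+o(1))m$ for all $v$, where $y_v$ is the total weight of the types containing $v$.
\item[(iii)] Every edge satisfies $y(e):=\sum_{v\in e}y_v\ge p-1+\phi/M$.
\item[(iv)] In a product host, each full type has exactly one vertex in $J$.
\end{enumerate}
\end{claim}
\begin{proof}
For $m'=O(s^q)$ and $p\ge2$, the lemma for smaller uniformities gives
\begin{equation}\label{eq:peel}
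f_s(m')=(p-1)m'^2+P_2(q+1,m',s-p+2).
\end{equation}
If $M<1$, one more step (or the definition, if $p=1$) gives $f_s(m')=pm'^2+P_2(q,m',s-p+1)$ for $m'\le m$. In this case $f_s(m)\ge pm^2$ and $f_s(m)-f_s(m-1)\ge p(2m-1)$.

If $M\ge1$, then by Lemma~\ref{lem:star} the last term of \eqref{eq:peel} is attained by a star-like $(q+1)$-graph. Counting its largest degrees, and adding an edge to its unfinished star when $m'=m-1$, we get
\[
f_s(m)\ge\Big(p-1+\frac{j+\phi^2}{M^2}-o(1)\Big)m^2,\qquad f_s(m)-f_s(m-1)\ge2\Big(p-1+\frac\phi M-o(1)\Big)m .
\]
By the minimality of $m$, every edge satisfies
\begin{equation}\label{eq:marg}
2d(e)>P_2(H)-P_2(H\setminus\{e\})>f_s(m)-f_s(m-1).
\end{equation}

Label the vertices $1,2,\dots$ by decreasing degree. Along a subsequence, a random edge converges, in each coordinate and jointly, to a random set $T\subseteq\mathbb N$. The $i$th degree is at most $rm/i$, so $P_2(H)/m^2\to\E|T\cap T'|$, where $T'$ is an independent copy.

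In the host, any $p+1$ vertices lie in $O(s^{q-1})=o(m)$ sets, so $|T|\le p$. Any $p$ vertices lie in at most $(1+o(1))\binom sq$ sets. In a product host this improves to $(1-\eta+o(1))\binom sq$ if none of them is in $J$. So each $p$-set is taken by $T$ with probability at most $1/M$ (if $M>0$). Now
\[
\E|T\cap T'|\le p-1+\sum_{|A|=p}\P(T=A)^2 ,
\]
and the sum is at most $1$, and at most $(j+\phi^2)/M^2$ if $M\ge1$. Our lower bounds on $f_s(m)$ force equality throughout.

If $M<1$, then $T$ is a fixed $p$-set, and by \eqref{eq:marg} every edge contains it. This contradicts Claim~\ref{cl:common}. So $M\ge1$, the equality conditions give (i), (ii) and (iv), and \eqref{eq:marg} gives (iii).
\end{proof}

Note that $\sum_{v\in C}y_v=p$. So Claims~\ref{cl:common} and~\ref{cl:types}(iii) imply the following.
\begin{equation}\label{eq:one}
\text{If $y_v=1$, then $\phi=0$ and every edge avoiding $v$ contains $C\setminus\{v\}$.}
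\end{equation}
Also, by \eqref{eq:thr}, a set $e'$ of the host is an edge whenever $y(e')>y(e)$ for some edge $e$.

A family of $p$-sets meeting pairwise in $p-1$ points has $p-1$ common points or lies in a $(p+1)$-set (see the proof of \cite[Proposition 1.5]{GLM2}). This leaves two cases. In both, $Y$ denotes the set of vertices outside $C$ (and outside $J$, in a product host), and $\delta=\binom{|Y|}{q-1}$.

\medskip\noindent\textbf{Case 1: there are at least two types, with a common $(p-1)$-set $K$.}
By \eqref{eq:one}, $\phi=0$, so $Q=C\setminus K$ has size $j\ge2$. In a product host $K$ meets $J$. Otherwise $Q\subseteq J$, no edge contains $Q$, and \eqref{eq:one} contradicts Claim~\ref{cl:common}.

Some edge avoids a vertex of $K$ and so has $y(e)\le p-1$. Hence $H$ contains the family $H_0$ of all sets of the host that contain $K$ and meet $Q$. The remainder $R=H\setminus H_0$ has $o(s^q)$ edges. Let $Z\neq\emptyset$ consist of those that do not contain $K$; each of them contains $Q$ and all but one vertex of $K$. The other edges of $R$ have the form $K\cup A$ with $A\subseteq Y$.

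In $H_0$, the vertices of $Q$ have a common degree $D$, and those of $Y$ have degree $(j+o(1))\delta$. Those of $K$ have degree $|H_0|=jD-(\binom j2+o(1))\delta$. So for $e\in Z$ and $A\in Y^{(q+1)}$,
\begin{equation}\label{eq:gain}
d_{H_0}(K\cup A)-d_{H_0}(e)\ge|H_0|-jD+(j-1)(j+o(1))\delta\ge(1-o(1))\delta .
\end{equation}

Choose $j$ random vertices of $Y$, discard the edges of $Z$ that meet them, and identify them with the vertices of $Q$. The surviving edges of $R$ stay distinct, and identification does not decrease $P_2$. On average $O(|Z|/s)$ edges are discarded, each costing $O(|R|)=o(s\delta)$. The result lies in the host with $Q$ removed. As the lemma holds for $o(s^q)$ edges,
\[
P_2(R)\le f_{s-j}(|R|)+o(\delta|Z|).
\]
By \eqref{eq:peel}, the value $f_{s-j}(|R|)$ is attained by a family $R'$ of sets $K\cup A$ with $A\subseteq Y$. Now \eqref{eq:swap} and \eqref{eq:gain} give $P_2(H_0\cup R')>P_2(H)$, a contradiction.

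\medskip\noindent\textbf{Case 2: there is just one type, or there are at least three types and $|C|=p+1$.}
Any two vertices $v,v'\in C$ now satisfy $y_v+y_{v'}>1$. By (iii), every edge misses at most one vertex of $C$. Some edge does miss a vertex of $C$, so all sets of the host containing $C$ are edges. Put $k=r-|C|+1$, and for $v\in C$ let $L_v$ be the $k$-graph of sets $e\setminus C$ with $e\in H$ and $v\notin e$. Then $d(v)=m-|L_v|$. Since $\sum_v|L_v|$ is determined by $m$, the sum $\sum_{v\in C}d(v)^2$ differs from $\sum_v|L_v|^2$ by a constant.

\smallskip\emph{The host is complete.} Regard the $L_v$ as the fibres of a family in the product host $C\times Y^{(k)}$. Its $P_2$ differs from $P_2(H)$ by a constant. If $|C|=p$, this family has $o(s^q)$ edges and uniformity at most $r$, so we may move it into one fibre without decreasing $P_2$. If $|C|=p+1$, then $k=q\le r-2$, and by Lemma~\ref{lem:fill} we may make it filled.

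If some $L_v$ is now empty, then $v$ lies in every edge and $P_2(H)\le f_s(m)$. Otherwise $|C|=p+1$ and $p$ of the fibres are complete. Let the last one be $L$, with $y$ edges, and put $n=|Y|$, $N=\binom nq$ and $\sigma=\binom n{q-1}$. Then $m=pN+y+\sigma$, and
\[
P_2(H)=(p-1)m^2+p(N+\sigma)^2+(y+\sigma)^2-(p-1)\sigma^2+\frac{(qm-\sigma)^2}n+U(L).
\]
By Lemma~\ref{lem:transfer}, this is at most $(p-1)m^2+P_2(q+1,m,n+2)=f_s(m)$, a contradiction.

\smallskip\emph{The host is a product.} By (iv), $C$ has exactly one vertex $u$ in $J$. For $v\ne u$ we have $L_v\subseteq Y^{(k)}$, while $\emptyset\ne L_u\subseteq(J\setminus\{u\})\times Y^{(k-1)}$. The set $C\setminus\{u\}$ is not a full type, so an edge avoiding $u$ has $y(e)<p-1+1/M$. Hence every set of the host containing a full type is an edge. These edges give each vertex of $Y$ the same degree $d_0\ge(1-o(1))\delta$. Call $v\in C\setminus\{u\}$ \emph{open} if $C\setminus\{v\}$ is not a full type.

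Suppose that no vertex is open. Then $k=q$ and $d_0\ge(2-o(1))\delta$. Each fibre of $L_u$ has at most $\delta$ edges. By Lemma~\ref{lem:bey} and Cauchy--Schwarz, the squared deviations of its degrees on $Y$ add up to at most $|J|\binom{|Y|-2}{q-2}|L_u|\le\delta|L_u|$. So
\[
P_2(L_u)\le\frac{(q-1)^2|L_u|^2}{|Y|}+2\delta|L_u| .
\]
Replace $L_u$ by any $q$-graph $L$ on $Y$ of the same size. Each new edge has one more vertex in $Y$, so $P_2(H)$ changes by $2d_0|L|+P_2(L)-P_2(L_u)>0$. The new $r$-graph lies in the complete host on $\{u\}\cup[s]$, where the lemma holds for $O(s^q)$ edges by our choice of sequence. So $P_2(H)\le f_s(m)$, a contradiction.

Suppose instead that some $v_0$ is open. At most one type is not full, so $y_u=1$ or $y_{v_0}=1$, and thus $\phi=0$. Let $R$ consist of the sets $\{v\}\cup A$ with $v$ open and $A\in L_v$, together with the sets $\{u\}\cup A$ with $A\in L_u$. Then $|R|=o(s^q)$. As these fibres vary with fixed total size,
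\[
P_2(H)=\text{constant}+P_2(R)-2d_0|L_u| .
\]
In $R$, identify $u$ with a random vertex of $Y$, discarding the edges that contain both. As in Case 1, the expected loss in $P_2(R)$ is $o(\delta|L_u|)$. The result lies in a product host $J^*\times Y^{(k)}$, where $J^*$ consists of $J\setminus\{u\}$ and the open vertices. It has uniformity at most $r$ and $o(s^q)$ edges, so some family of $|R|$ edges in a single fibre does at least as well. Use that family as $L_{v_0}$, and make $L_u$ and the other open fibres empty. This increases $P_2(H)$, a final contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
Consider a sequence of maximisers $H$, with $m$ edges and $s\to\infty$; we may pass to subsequences. Put $k=r-1$ and $N=\binom sk$. Let $\psi$ be the $1$-periodic function equal to $x(1-x)$ on $[0,1]$. Let $E=\sum_{u\in J}\psi(d(u)/N)$, and let $U$ be the sum of the squared deviations of the degrees on $[s]$ from their mean. Then
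\[
P_2(H)=Nm+k^2m^2/s-N^2E+U .
\]
Comparison with a filled family gives $E-U/N^2\le\psi(m/N)$. By Lemma~\ref{lem:bey} and Cauchy--Schwarz, $U\le|J|\binom{s-2}{k-1}NE\le(1-\eta)N^2E$. So $E$ is bounded.

Obtain $H_0$ by making each fibre empty or complete, whichever is nearer. Let $A=H\setminus H_0$ and $B=H_0\setminus H$, so that $|A|+|B|=O(N)$. List the numbers $(d_A(v)-d_B(v))/N$, over all vertices $v$, by decreasing absolute value, and assume that they converge to $\xi_1,\xi_2,\dots$. We have $|\xi_i|<1$, since $|J|\binom{s-1}{k-1}\le(1-\eta)N$. Any two vertices lie in $o(N)$ common sets of the host. So we may assume that
\[
|A|/N\to\sum_i\max(\xi_i,0)+\alpha,\qquad|B|/N\to\sum_i\max(-\xi_i,0)+\beta,
\]
with $\alpha,\beta\ge0$. As $E-U/N^2=(|A|+|B|)/N-\sum_i\xi_i^2+o(1)$, we obtain
\[
\sum_i\psi(\xi_i)+\alpha+\beta\le\psi\Big(\sum_i\xi_i+\alpha-\beta\Big).
\]
But $\psi(x+y)<\psi(x)+\psi(y)$ unless $x$ or $y$ is an integer, and $\psi(x)<|x|$ for $x\ne0$. Hence $\alpha=\beta=0$ and $\xi_i=0$ for $i\ge2$. Taking complements if necessary, assume that $\xi_1\ge0$.

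Let $d_0$ be the degree in $H_0$ of the vertices of $[s]$. Sets $e\in A$ have $d_H(e)\le kd_0+(\xi_1+o(1))N$, while sets $e\in B$ have $d_H(e)\ge kd_0+(1-o(1))N$. By \eqref{eq:thr}, one of $A$ and $B$ is empty. The other has at most $(\xi_1+o(1))N$ members, and by \eqref{eq:swap} its $P_2$ differs from $P_2(H)$ by a constant. Lemma~\ref{lem:sparse} allows us to move it into a single fibre.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
Let $H$ be the maximiser; again we may pass to subsequences. Put $x_v=d(v)/\Delta$, $x(e)=d(e)/\Delta$ and $x_0=1-\theta^{r-1}$, and note that $x_0<\frac12$. All but $o(t)$ vertices are \emph{typical}, meaning either \emph{heavy}, with $x_v=1-o(1)$, or \emph{light}, with $x_v=x_0+o(1)$. Of the sets through a given vertex, $(1-x_0+o(1))\Delta$ have all their other vertices light. Fix a small $c>0$.

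First, at most one vertex has $x_0+c\le x_v\le1-c$. Suppose that $v$ and $w$ both do, with $x_v\ge x_w$. There are at least $(c-o(1))\Delta$ non-edges at $v$ whose other vertices are typical, and at least that many edges at $w$ whose other vertices are light. Add $c\Delta/2$ of the former and delete equally many of the latter. By \eqref{eq:swap}, $P_2$ increases by at least $(c^2/2-o(1))\Delta^2$, which is impossible.

Second, at most one vertex has $x_v\le x_0-c$. Suppose that $x_v=x_0-a$ and $x_w=x_0-b$, where $a\ge b\ge c$. Then $\theta<1$, so there is a heavy vertex $u$. Add $(a-o(1))\Delta$ non-edges at $v$ and $(c-o(1))\Delta$ non-edges at $w$, choosing sets that avoid $u$ and whose other vertices are typical and include a heavy one. Delete equally many edges at $u$ whose other vertices are light; these exist since $a+c<1-x_0$. By \eqref{eq:swap}, the change in $P_2/\Delta^2$ is at least
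\[
-2a^2-2bc+a^2+c^2+(a+c)^2-o(1)\ge2c^2-o(1),
\]
which is again impossible.

As $c$ is arbitrary, we may assume that all vertices are typical, except perhaps for one with $x_v<x_0$ and one \emph{middle} vertex $w$ with $x_w$ tending to a point of $(x_0,1)$. Let $J$ consist of the heavy vertices and the middle vertex, so $|J|=(1-\theta+o(1))t<t/3$. Let $H_0$ consist of all $r$-sets meeting $J$.

Sets avoiding $J$ have $x(e)\le rx_0+o(1)$. If $w$ exists, some non-edge has $x(e)\ge x_w+(r-1)x_0-o(1)$, so $H\subseteq H_0$ by \eqref{eq:thr}. If $w$ does not exist, all sets of $H_0$ have $x(e)\ge1+(r-2)x_0-o(1)$. Since $2x_0<1$, \eqref{eq:thr} then gives $H\subseteq H_0$ or $H_0\subseteq H$.

Suppose that $H_0\subseteq H$. Then $w$ does not exist, and $A=H\setminus H_0$ has maximum degree $o(\Delta)$. So $P_2(A)=o(|A|\Delta)$. By \eqref{eq:swap}, $A$ is a maximiser among $r$-graphs on the vertices outside $J$. If $|A|=\Omega(\Delta)$ along a subsequence, then the initial segment of lex of this size, which has $o(t^r)$ edges, would have $P_2=\Omega(|A|\Delta)$. Hence $|A|=o(\Delta)$. By Lemma~\ref{lem:sparse}, we may replace $A$ by a family with a common vertex, and this makes $H$ star-like.

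Suppose instead that $H\subsetneq H_0$. Let $x_*=\min_{u\in J}x_u$. Some edge has $x(e)\le x_*+(r-1)x_0+o(1)$, while each set with two vertices in $J$ has $x(e)\ge1+x_*+(r-3)x_0-o(1)$. By \eqref{eq:thr}, all such sets are edges. So $B=H_0\setminus H$ lies in the product host $J\times([t]\setminus J)^{(r-1)}$, and by \eqref{eq:swap}, $P_2(H)-P_2(B)$ depends only on $|B|$. Since
\[
(r-1)\frac{1-\theta}\theta\le(r-1)(2^{1/r}-1)\le\frac{r-1}r,
\]
Lemma~\ref{lem:fill} applies, and we may take $B$ to be filled. Then $H$ is star-like, its stars being centred at the vertices of $J$ whose fibres in $B$ are empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $r$, the case $r=2$ being the theorem of Ahlswede and Katona~\cite{AK}. Let $r\ge3$, and suppose that the theorem fails for a sequence of pairs $(m,t)$ with $t\to\infty$. Both maximisers and cascades are preserved by complementation. So by Corollary~\ref{cor:profile} we may assume that there are corresponding maximisers with profile $\theta\ge2^{-1/r}$.

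Lemma~\ref{lem:star} gives a star-like maximiser. Its complement is complete, and so a cascade, or has the form \eqref{eq:cascade} for some $s\ge t/2$ and some $L\subsetneq[s]^{(r-1)}$. In the latter case its sum of degrees squared differs from $P_2(L)$ by a constant. By induction we may take $L$ to be a cascade. This gives an optimal cascade, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Suppose that the density is bounded away from $0$, $\frac12$ and $1$. Then, in an optimal cascade, only the denser of the $r$-graph and its complement can have the form \eqref{eq:cascade}. This is in \cite{AK} for $r=2$. For $r\ge3$ it follows from Corollary~\ref{cor:profile}, since the other choice has the wrong degree distribution.

So each first decision is forced for $\frac12+o(1)$ of the values of $m$. For each $s$, the size of $L$ runs through all values below $\binom s{r-1}$, and $L$ must itself be optimal. The result follows by induction.
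\end{proof}

\section{Conclusion}

We have determined $P_2(r,m,t)$ for every $r$ and $m$ when $t$ is large in terms of $r$. Our use of subsequences gives no explicit bound on $t$, and it is natural to ask whether $t\ge Cr$ suffices for an absolute constant $C$. We have also not listed the maximisers that tie with a cascade; such ties occur already for graphs~\cite{AFNW}.

Theorem~\ref{thm:main} evaluates the quantity that governs the largest Lagrangian just below a clique in \cite{GLM2}. It does not by itself identify the $r$-graph of largest Lagrangian for every number of edges, because lower-order terms can separate hypergraphs whose sums of degrees squared are equal or close.

\end{document}
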